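# Counting Feedback Vertex Sets Parameterized by Clique-width via Even Subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojikian and Kratsch [ICALP 2026] showed that, given a graph with a $k$-clique expression, the number of its feedback vertex sets of each size can be computed modulo $2$ in time $O(6^kn^c)$. We give a short, self-contained proof of this theorem. A graph is a forest exactly when it has an odd number of even subgraphs. It therefore suffices to run a dynamic program that tracks degree parities and ignores connectivity. This program has six states per label, and its union nodes are handled by one explicit $6\times6$ matrix.

We also recover their Monte-Carlo algorithm for the decision problem, and their $O(3^kn^c)$ counting algorithm for tree decompositions of width $k$.

## 1 Introduction

A *feedback vertex set* of a graph is a set of vertices whose removal leaves a forest, and the Feedback Vertex Set problem asks for such a set of a given size. Because acyclicity is a global condition, the problem is a standard test case for dynamic programming on graph decompositions.

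For treewidth $k$, Cygan et al. [10] solved it in randomized time $O(3^kn^c)$ with their cut-and-count technique. Their algorithm tracks the number of edges in a partial solution. This is expensive for clique-width, where one operation can add a large complete bipartite graph. For clique-width $k$, Bui-Xuan et al. [7] obtained time $2^{O(k\log k)}n^2$, Bergougnoux and Kanté [1] obtained single-exponential time, and Hegerfeld and Kratsch [12] asked for the best base. Bojikian and Kratsch [5] reached base $6$ and proved a matching lower bound under the Strong Exponential-Time Hypothesis (SETH).¹

The algorithm of [5] counts solutions modulo $2$, and its proof has two substantial parts. The first describes a partial forest by the labels occurring in each of its components. It then shows, by rerouting cycles in arbitrary extensions of the expression, that every such pattern is equivalent to a sum of patterns from a family of size $6^k$. The second part processes union nodes by three layers of zeta transforms with two filters between them, which are then undone layer by layer.

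**Our contribution.** We give a new proof of the main theorem of [5], including its weighted form. Throughout, $n$ is the number of vertices and $c$ is an absolute constant.

**Theorem 1** ([5, Theorem 1]). *There is a deterministic algorithm that, given a graph $G=(V,E)$, a $k$-clique expression of $G$, and weights $w\colon V\to\{0,\dots,W\}$ with $W\ge1$, computes the parity of the number of feedback vertex sets of each weight in time $O(6^k(nW)^c)$. In particular, it counts modulo $2$ the feedback vertex sets of each size in time $O(6^kn^c)$.*

In our proof, every table entry is a plain count of pairs consisting of a vertex set and an edge set. No equivalence of patterns and no reduction procedure is needed. The layered convolution is replaced by a single change of basis, which is verified by inspecting a $6\times 6$ matrix. The isolation lemma then gives the decision version.

**Theorem 2** ([5, Theorem 2]). *Given $G$, a $k$-clique expression of $G$, and an integer $\tau$, a Monte-Carlo algorithm decides in time $O(6^kn^c)$ whether $G$ has a feedback vertex set of size $\tau$. It never accepts a no-instance, and it accepts a yes-instance with probability at least $1/2$.*

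The same approach applies to treewidth.

**Theorem 3** ([5, Theorem 4]). *Given $G$ and a tree decomposition of width $k$, the feedback vertex sets of each size can be counted modulo $2$ in time $O(3^kn^c)$.*

We do not revisit the lower bounds of [5] or its results on Connected Feedback Vertex Set.

**Organization.** Section 2 explains the ideas and their origins, and Section 3 fixes notation. Section 4 proves Theorems 1 and 2, and Section 5 proves Theorem 3. We conclude in Section 6.

¹ A refutation of the Exponential-Time Hypothesis, and hence of SETH, was announced in October 2026 [14]. Assuming a result of that manuscript, Wu and Wang [15] count feedback vertex sets exactly in time $2^{o(n)}$. Nothing in this paper depends on these hypotheses or results.

## 2 Technique overview

**Acyclicity.** Call an edge set *even* if every vertex is incident with an even number of its edges. It is classical that a graph with $n$ vertices, $m$ edges and $\kappa$ components has $2^{m-n+\kappa}$ even edge sets [11, Section 1.9]. This number is odd precisely for forests. So we count pairs $(X,A)$ in which $A$ is an even edge set of $G[X]$, and every set $X$ that induces a cycle cancels modulo $2$. The cancellation is in the spirit of cut-and-count [10], which counts the $2^\kappa$ ways to split the components into two sides. Even edge sets have the factor $2^{m-n}$ built in, so we never count edges.

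**Six states.** Consider a join of two label classes that both meet $X$. If both contain at least two vertices of $X$, the join creates a $4$-cycle and everything cancels. Otherwise it adds a star to $G[X]$. By choosing edges of this star, we can reset the degree parities of its vertices arbitrarily, subject only to keeping their sum. For each label it thus suffices to record

- whether the class contains zero, one, or more vertices of $X$, and
- whether the number of its odd-degree vertices is zero, odd, or positive and even.

There are $1+2+3=6$ combinations. Capping class sizes at two is also part of [1, 5].

**Union nodes.** At a union node we must convolve two tables. We follow the standard scheme of transforming both tables with Yates' algorithm [16], multiplying pointwise, and transforming back; see [3] and the exposition of Brand et al. [6]. Our transform is an integer matrix for which this scheme makes only even errors. This is the idea of approximate bilinear algorithms [2], used for subset convolution in [4], with the number $2$ in place of the small parameter.

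## 3 Preliminaries

Graphs are simple and undirected. We write $[k]=\{1,\dots,k\}$ and $w(X)=\sum_{v\in X}w(v)$. The symbols $\triangle$, $\odot$ and $\otimes$ denote symmetric difference, entrywise product and Kronecker product, and $e_a$ is the unit vector with index $a$.

**Clique expressions.** A *$k$-clique expression* builds a graph with vertex labels in $[k]$ using four operations, where $i\ne j$:

- *Introduce* $i(v)$ creates a single vertex $v$ with label $i$.
- *Relabel* $\rho_{i\to j}$ changes every label $i$ to $j$.
- *Join* $\eta_{i,j}$ creates all edges between vertices labeled $i$ and vertices labeled $j$.
- *Union* $\oplus$ takes the disjoint union of two labeled graphs.

For a node $x$ of the syntax tree, $G_x=(V_x,E_x)$ is the labeled graph built at $x$. At the root $r$ we have $G_r=G$. As usual [1, 5], the expression is taken to have size polynomial in $n$ and $k$. We assume $k\le n$, since otherwise we can try all $2^n$ vertex sets.

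We also assume that the expression is *irredundant*, meaning that no edge is created by two joins [8]. To achieve this, suppose that joins $x$ and $y$ create a common edge. One of them, say $y$, lies below the other. Vertices that share a label at $y$ still share a label at $x$, so $x$ creates every edge that $y$ creates. We delete $y$ and repeat.

## 4 Clique-width upper bound

We count vertex sets that induce forests, which are the complements of the feedback vertex sets. Weights are recorded by an indeterminate $z$, so our goal is to compute

$$
F(z)=\sum_{X\subseteq V:\ G[X]\text{ is a forest}}z^{w(X)}\ \in\ \mathbb F_2[z].
$$

### 4.1 Even subgraphs

For an edge set $A$, let $\operatorname{odd}(A)$ be the set of vertices incident with an odd number of edges of $A$. This set has even size, and $\operatorname{odd}(A\triangle B)=\operatorname{odd}(A)\triangle\operatorname{odd}(B)$.

**Lemma 4.** *Let $H$ be a graph, and consider the map $B\mapsto\operatorname{odd}(B)$ on the subsets of $E(H)$.*

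*(a) If $H$ contains a cycle, the map takes each value an even number of times.*

*(b) If $H$ is a forest, the map is injective. If $H$ is a tree, it is a bijection onto the subsets of $V(H)$ of even size.*

*Proof.* (a) Let $C$ be the edge set of a cycle. Pair each $B$ with $B\triangle C$, which has the same image.

(b) If $B\neq B'$, the edges of $B\triangle B'$ form a forest with a leaf, so $\operatorname{odd}(B)\neq\operatorname{odd}(B')$. A tree has $2^{|V(H)|-1}$ edge sets and equally many vertex sets of even size. ∎

Applying the lemma to $H=G[X]$ and the value $\emptyset$ gives the following.

**Corollary 5.** *In $\mathbb F_2[z]$, the polynomial $F(z)$ is the sum of $z^{w(X)}$ over all pairs $(X,A)$ with $X\subseteq V$, $A\subseteq E(G[X])$ and $\operatorname{odd}(A)=\emptyset$.*

### 4.2 States and signatures

**Definition 6.** For integers $p\ge q\ge0$, let $\langle p,q\rangle=(\min\{p,2\},\bar q)$, where $\bar q$ is $0$ if $q=0$, is $1$ if $q$ is odd, and is $2$ otherwise. Writing pairs as two digits, the possible values are the six *states*

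$$
S=\{00,\ 10,\ 11,\ 20,\ 21,\ 22\}.
$$

We add states by $(p,q)\boxplus(p',q')=\langle p+p',q+q'\rangle$, and we add elements of $S^k$ coordinatewise.

A state retains $\min\{p,2\}$, the parity of $q$, and whether $q$ is zero. These data for two summands determine the same data for their sum. Hence, for all $p\ge q\ge 0$ and $p'\ge q'\ge0$,

$$
\langle p,q\rangle\boxplus\langle p',q'\rangle=\langle p+p',q+q'\rangle. \tag{1}
$$

**Definition 7.** A *partial solution* at a node $x$ is any pair $(X,A)$ with $X\subseteq V_x$ and $A\subseteq E(G_x[X])$. Let $X_\ell$ be the set of vertices of $X$ that have label $\ell$ at $x$. The *signature* of $(X,A)$ is the vector $s\in S^k$ with

$$
s_\ell=\big\langle\,|X_\ell|,\ |X_\ell\cap\operatorname{odd}(A)|\,\big\rangle\qquad(\ell\in[k]).
$$

Next we describe how a join $\eta_{i,j}$ acts on signatures.

**Definition 8.** Let $s,t\in S^k$, with $s_i=(p_i,q_i)$ and $s_j=(p_j,q_j)$. We write $s\to_{i,j}t$ if one of the following holds:

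- $\min\{p_i,p_j\}=0$ and $t=s$.
- $\min\{p_i,p_j\}=1$, the vector $t$ arises from $s$ by replacing $q_i,q_j$ with values $q_i',q_j'$ such that $q_i'+q_j'\equiv q_i+q_j\pmod 2$, and neither $t_i$ nor $t_j$ is $21$.

**Lemma 9.** *Let $x$ be a join $\eta_{i,j}$ with child $y$. Let $(X,A)$ be a partial solution at $y$ with signature $s$, and let $K$ be the set of all edges between $X_i$ and $X_j$ in $G_x$. For every $t\in S^k$, the number of sets $B\subseteq K$ such that $(X,A\cup B)$ has signature $t$ is odd if and only if $s\to_{i,j}t$.*

*Proof.* By irredundancy, $K$ is disjoint from $E_y$. Thus $\operatorname{odd}(A\cup B)=\operatorname{odd}(A)\triangle\operatorname{odd}(B)$, and the new signature depends on $B$ only through $\operatorname{odd}(B)$. Let $U=X_i\cup X_j$.

If $\min\{p_i,p_j\}=0$, then $K=\emptyset$ and the signature stays $s$. If $\min\{p_i,p_j\}=2$, then the graph $(U,K)$ contains a $4$-cycle, and the number in question is even for every $t$ by Lemma 4(a).

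If $\min\{p_i,p_j\}=1$, then $(U,K)$ is a star. By Lemma 4(b), as $B$ varies, the set $U\cap\operatorname{odd}(A\cup B)$ runs exactly once through all subsets of $U$ whose size is congruent to $q_i+q_j$ modulo $2$. Nothing changes outside $U$. So $t$ occurs only if it arises from $s$ by replacing $q_i,q_j$ with values whose sum has the same parity. In that case it occurs $N_iN_j$ times, where $N_\ell$ is the number of sets $Y\subseteq X_\ell$ with $\langle|X_\ell|,|Y|\rangle=t_\ell$. Counting the empty, the odd, and the nonempty even subsets gives

$$
N_\ell=\begin{cases}
1&\text{if }t_\ell\in\{10,11,20\},\\
2^{|X_\ell|-1}&\text{if }t_\ell=21,\\
2^{|X_\ell|-1}-1&\text{if }t_\ell=22.
\end{cases}
$$

In the last two cases $|X_\ell|\ge2$. Hence $N_\ell$ is even exactly when $t_\ell=21$. ∎

### 4.3 Algorithm

A *table* is a vector indexed by $S^k$ with entries in $\mathbb F_2[z]$. The *convolution* of two tables is

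$$
(f*g)[u]=\sum_{s\boxplus t=u}f[s]\,g[t].
$$

For $s\in S^k$, let $s^{i\to j}$ arise from $s$ by setting coordinate $j$ to $s_i\boxplus s_j$ and coordinate $i$ to $00$.

**Algorithm 10.** Compute a table $T_x$ for each node $x$, from the leaves to the root.

- *Introduce $i(v)$.* Set $T_x[00,\dots,00]=1$. Set $T_x[s]=z^{w(v)}$ for the vector $s$ with $s_i=10$ and all other coordinates $00$. All other entries are $0$.
- *Relabel $\rho_{i\to j}$ with child $y$.* Set $T_x[t]=\sum_{s:\ s^{i\to j}=t}T_y[s]$.
- *Join $\eta_{i,j}$ with child $y$.* Set $T_x[t]=\sum_{s:\ s\to_{i,j}t}T_y[s]$.
- *Union with children $y,y'$.* Set $T_x=T_y*T_{y'}$.

Output the sum of $T_r[s]$ over all $s\in\{00,10,20\}^k$.

**Lemma 11.** *For all $x$ and $s$, the entry $T_x[s]$ is the sum in $\mathbb F_2[z]$ of $z^{w(X)}$ over the partial solutions $(X,A)$ at $x$ with signature $s$. Consequently, the algorithm outputs $F(z)$.*

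*Proof.* We use induction on the syntax tree. At an introduce node, the partial solutions are $(\emptyset,\emptyset)$ and $(\{v\},\emptyset)$. A relabel node has the same partial solutions as its child, and by (1) a signature $s$ becomes $s^{i\to j}$.

At a join node, each partial solution is uniquely of the form $(X,A\cup B)$, where $(X,A)$ is a partial solution at the child and $B\subseteq K$ is as in Lemma 9. That lemma gives the recurrence.

At a union node, each partial solution is uniquely the union of one partial solution from each child. Their weights add, and by (1) so do their signatures.

Finally, $\operatorname{odd}(A)=\emptyset$ holds exactly when the signature lies in $\{00,10,20\}^k$. So the output is $F(z)$ by Corollary 5. ∎

### 4.4 Running time

Only union nodes require care. We prove the following lemma in Section 4.6.

**Lemma 12.** *The convolution of two tables whose entries have degree at most $d$ can be computed in time $6^k(k+d)^{O(1)}$.*

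*Proof of Theorem 1.* Run Algorithm 10. All entries have degree at most $nW$. An introduce node is immediate. At a relabel or join node, each of the $6^k$ entries of the child is added to a constant number of entries of the parent. Union nodes are covered by Lemma 12. The total time is therefore $O(6^k(nW)^c)$.

By Lemma 11 the output is $F(z)$. Its coefficient of $z^{w(V)-\tau}$ is the parity of the number of feedback vertex sets of weight $\tau$. To count by size, take $w\equiv1$. ∎

### 4.5 Isolation lemma

**Lemma 13** (Mulmuley, Vazirani and Vazirani [13]). *Let $\mathcal F$ be a nonempty family of subsets of an $n$-element set, and give each element an independent uniform weight from $[2n]$. With probability at least $1/2$, exactly one member of $\mathcal F$ has minimum weight.*

*Proof of Theorem 2.* Let $N=2n^2+1$ and $w(v)=N+w'(v)$, where the values $w'(v)\in[2n]$ are independent and uniform. A vertex set has size $\tau$ exactly when its weight lies in the interval $[\tau N,(\tau+1)N)$. Apply Theorem 1, and accept if some weight in this interval is attained by an odd number of feedback vertex sets. A no-instance is never accepted. For a yes-instance, apply Lemma 13 to $w'$ and the family of feedback vertex sets of size $\tau$. ∎

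### 4.6 Fast union operation

Consider the following integer matrix. Its columns are $\varphi_{00},\varphi_{10},\varphi_{11},\varphi_{20},\varphi_{21},\varphi_{22}$, in this order.

$$
\Phi=\left(\begin{array}{rrr|rrr}
1&0&0&0&0&0\\
1&2&0&0&0&0\\
1&0&2&0&0&0\\ \hline
1&1&0&1&0&0\\
1&1&1&1&1&1\\
1&1&-1&1&-1&1
\end{array}\right)
$$

The two diagonal blocks have determinants $4$ and $2$, so $\Phi$ is invertible over $\mathbb Q$.

**Lemma 14.** *For all $a,b\in S$, the vector $\Phi^{-1}(\varphi_a\odot\varphi_b)$ is integral and congruent to $e_{a\boxplus b}$ modulo $2$.*

*Proof.* We compare $\varphi_a\odot\varphi_b$ with $\varphi_{a\boxplus b}$. If $a$ or $b$ is $00$, they are equal, because $\varphi_{00}$ is the all-ones vector. So assume $a,b\neq00$.

The last three entries of $\varphi_{(p,q)}$ are the indicator of $q=0$, the constant $1$, and $(-1)^q$. Each of these is multiplicative under $\boxplus$, so the two vectors agree in these entries. The first three entries of $\varphi_{a\boxplus b}$ vanish, because $a\boxplus b$ has first digit $2$. Those of $\varphi_a\odot\varphi_b$ vanish as well, unless $a=b=10$ or $a=b=11$. Thus $\varphi_a\odot\varphi_b=\varphi_{a\boxplus b}$ outside these two cases, in which

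$$
\begin{aligned}
\varphi_{10}\odot\varphi_{10}&=(0,4,0,1,1,1)^{\mathsf T}=\varphi_{20}+2(\varphi_{10}-\varphi_{20}),\\
\varphi_{11}\odot\varphi_{11}&=(0,0,4,0,1,1)^{\mathsf T}=\varphi_{22}+2(\varphi_{11}-\varphi_{21}).
\end{aligned}
$$

Now apply $\Phi^{-1}$, which maps each column $\varphi_a$ to $e_a$. ∎

*Proof of Lemma 12.* Regard the entries of the tables $f$ and $g$ as integer polynomials with coefficients $0$ and $1$. Over $\mathbb Q[z]$, compute

$$
h=(\Phi^{-1})^{\otimes k}\big(\Phi^{\otimes k}f\ \odot\ \Phi^{\otimes k}g\big). \tag{2}
$$

Expanding $f$ and $g$ in unit vectors gives

$$
h=\sum_{s,t\in S^k}f[s]\,g[t]\ \bigotimes_{\ell=1}^k\Phi^{-1}(\varphi_{s_\ell}\odot\varphi_{t_\ell}).
$$

By Lemma 14, each Kronecker product in this sum is integral and congruent to $e_{s\boxplus t}$ modulo $2$. Hence $h$ has integer coefficients and reduces to $f*g$ modulo $2$.

To multiply a vector by the $k$th Kronecker power of a fixed $6\times6$ matrix, apply that matrix along each of the $k$ coordinates in turn; this is Yates' algorithm. So (2) takes $O((k+1)6^k)$ operations on polynomials of degree at most $2d$. Their coefficients are rationals with $O(k+\log(d+1))$ bits. ∎

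## 5 Counting algorithm for treewidth

In a tree decomposition we can store the degree parity of each bag vertex directly.

*Proof of Theorem 3.* In polynomial time we make the decomposition nice, with introduce-edge nodes and without increasing its width [9, Chapter 7]. The root and the leaves then have empty bags, and each edge is introduced exactly once. Let $B_x$ be the bag of node $x$, and let $G_x=(V_x,E_x)$ consist of the vertices and edges introduced in the subtree of $x$.

For $s\colon B_x\to\{\bot,0,1\}$, let $P_x[s]\in\mathbb F_2[z]$ be the sum of $z^{|X\setminus B_x|}$ over all pairs $(X,A)$ with

$$
X\subseteq V_x,\qquad A\subseteq E(G_x[X]),\qquad B_x\setminus X=s^{-1}(\bot),\qquad\operatorname{odd}(A)=s^{-1}(1).
$$

By Corollary 5, the single entry at the root is $F(z)$ for $w\equiv1$. The single entry at a leaf is $1$. The definition gives the following recurrences, where $y$ and $y'$ denote children of $x$.

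- *Introduce vertex $v$.* Since $v$ is isolated in $G_x$, we have $P_x[s]=0$ if $s(v)=1$, and $P_x[s]=P_y[s|_{B_y}]$ otherwise.
- *Introduce edge $uv$.* If $s(u)$ or $s(v)$ is $\bot$, then $P_x[s]=P_y[s]$. Otherwise $P_x[s]=P_y[s]+P_y[s']$, where $s'$ arises from $s$ by flipping $s(u)$ and $s(v)$.
- *Forget vertex $v$.* We have $P_x[s]=P_y[s\cup\{v\mapsto\bot\}]+z\,P_y[s\cup\{v\mapsto0\}]$.
- *Two children.* The graphs $G_y$ and $G_{y'}$ share exactly the vertices of $B_x$ and no edges. Hence $P_x[s]=\sum P_y[t]\,P_{y'}[t']$, where $t$ and $t'$ equal $\bot$ exactly where $s$ does, and $t+t'\equiv s\pmod2$ elsewhere.

To evaluate the last recurrence, let $\Psi$ be the invertible matrix with columns $\psi_\bot=(1,0,0)^{\mathsf T}$, $\psi_0=(0,1,1)^{\mathsf T}$ and $\psi_1=(0,1,-1)^{\mathsf T}$. For $a,b\in\{0,1\}$ we have

$$
\psi_\bot\odot\psi_\bot=\psi_\bot,\qquad\psi_\bot\odot\psi_a=0,\qquad\psi_a\odot\psi_b=\psi_{(a+b)\bmod 2}.
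$$

As in the proof of Lemma 12, formula (2) with $\Psi$ and $|B_x|$ in place of $\Phi$ and $k$ therefore computes $P_x$. Each node takes time $3^{k+1}n^{O(1)}$. ∎

## 6 Conclusion

Modulo $2$, counting induced forests is the same as counting even edge sets of induced subgraphs, and the latter involves only a parity condition at each vertex. This gives the $O(6^kn^c)$ algorithm of Bojikian and Kratsch by a direct dynamic program, together with their $O(3^kn^c)$ algorithm for treewidth. It would be interesting to know whether their $O(18^kn^c)$ algorithm for Connected Feedback Vertex Set has a similarly short proof.

## References

[1] B. Bergougnoux and M. M. Kanté. Fast exact algorithms for some connectivity problems parameterized by clique-width. *Theor. Comput. Sci.* 782:30–53, 2019.

[2] D. Bini. Relations between exact and approximate bilinear algorithms. Applications. *Calcolo* 17:87–97, 1980.

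[3] A. Björklund, T. Husfeldt, P. Kaski, and M. Koivisto. Fourier meets Möbius: fast subset convolution. *STOC 2007*, 67–74.

[4] A. Björklund and P. Kaski. The asymptotic rank conjecture and the set cover conjecture are not both true. *STOC 2024*. arXiv:2310.11926.

[5] N. Bojikian and S. Kratsch. Tight bounds for feedback vertex set parameterized by clique-width. *ICALP 2026*, LIPIcs 374, article 39. Theorem numbers refer to the full version, arXiv:2512.01900.

[6] C. Brand, R. Curticapean, B. Li, and K. Pratt. Faster convolutions: Yates and Strassen revisited. arXiv:2505.22410, 2025.

[7] B.-M. Bui-Xuan, O. Suchý, J. A. Telle, and M. Vatshelle. Feedback vertex set on graphs of low clique-width. *European J. Combin.* 34(3):666–679, 2013.

[8] B. Courcelle and S. Olariu. Upper bounds to the clique width of graphs. *Discrete Appl. Math.* 101:77–114, 2000.

[9] M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, and S. Saurabh. *Parameterized Algorithms*. Springer, 2015.

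[10] M. Cygan, J. Nederlof, M. Pilipczuk, M. Pilipczuk, J. M. M. van Rooij, and J. O. Wojtaszczyk. Solving connectivity problems parameterized by treewidth in single exponential time. *ACM Trans. Algorithms* 18(2):17:1–17:31, 2022.

[11] R. Diestel. *Graph Theory*, 5th edition. Springer, 2017.

[12] F. Hegerfeld and S. Kratsch. Tight algorithms for connectivity problems parameterized by clique-width. *ESA 2023*, LIPIcs 274, 59:1–59:19.

[13] K. Mulmuley, U. V. Vazirani, and V. V. Vazirani. Matching is as easy as matrix inversion. *Combinatorica* 7(1):105–113, 1987.

[14] OpenAI. The Exponential Time Hypothesis is false. Preprint, github.com/openai/math, October 2026.

[15] M. Wu and M. Wang. Counting feedback vertex sets of all sizes in subexponential time, conditionally. arXiv:2611.02548, 2026.

[16] F. Yates. *The Design and Analysis of Factorial Experiments*. Imperial Bureau of Soil Science, 1937.
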